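# The signed Klyachko formula by division with remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the Giannelli–Lim formula for signed $p$-Kostka numbers. The endomorphism algebra of the sum of the signed Young permutation modules has a basis indexed by matrices of non-negative integers. Dividing these matrices by $p$ with remainder filters the algebra by ideals whose layers are tensor products, and the formula follows. The proof uses no vertices, Broué correspondence, supergroups or Frobenius kernels.

## 1. The theorem

Let $F$ be any field of odd characteristic $p$. Fix $N\ge n$, and regard compositions and partitions as elements of $\mathbb Z_{\ge0}^N$. For $|\alpha|+|\beta|=n$, the *signed Young permutation module* is
$$M(\alpha|\beta)=\operatorname{Ind}_{\mathfrak S_\alpha\times\mathfrak S_\beta}^{\mathfrak S_n}(F\boxtimes\operatorname{sgn}).$$
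Up to isomorphism it depends only on the partitions $\wp(\alpha),\wp(\beta)$ obtained by sorting. Write $(\alpha|\beta)\unlhd(\gamma|\delta)$ if every partial sum of the concatenation of $\alpha,\beta$ is at most the corresponding partial sum for $\gamma,\delta$. Write $[M:Y]$ for the multiplicity of an indecomposable module $Y$ as a direct summand of $M$.

The indecomposable summands of the $M(\alpha|\beta)$ are the *signed Young modules*. Donkin's labelling of them ([Do]; see [GLOW, Theorem 1.1]) is defined by the following property.

> **(L)** The signed Young modules are labelled bijectively as $Y(\lambda|p\mu)$, for partitions with $|\lambda|+p|\mu|=n$. For partitions $\alpha,\beta$, the number $k_{(\alpha|\beta),(\lambda|p\mu)}=[M(\alpha|\beta):Y(\lambda|p\mu)]$ is $0$ unless $(\alpha|\beta)\unlhd(\lambda|p\mu)$, and is $1$ if the two pairs are equal.

Property (L) is needed to state the theorem. Section 5 shows that our argument also proves it.

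We use the notation $k_{(\alpha|\beta),(\lambda|p\mu)}$ for compositions $\alpha,\beta$ too. By (L), the summands of the modules $M(\alpha|\varnothing)$ are exactly the $Y(\lambda|\varnothing)$. The ordinary $p$-Kostka numbers are $k_{\alpha,\lambda}=k_{(\alpha|\varnothing),(\lambda|\varnothing)}$.

A partition $\kappa$ is *restricted* if $\kappa_i-\kappa_{i+1}<p$ for all $i$. Dividing successive differences by $p$ writes every partition uniquely as $\kappa+p\nu$, with $\kappa$ restricted and $\nu$ a partition. Iterating gives $\lambda=\sum_{i\ge0}p^i\lambda(i)$ with each $\lambda(i)$ restricted.

**Theorem** (Giannelli–Lim [GL, Theorem 3.3]). *For pairs of partitions $(\alpha|\beta)$ and $(\lambda|p\mu)$ of total size $n$,*
$$k_{(\alpha|\beta),(\lambda|p\mu)}=\sum k_{(\gamma^{(0)}|\delta^{(0)}),(\lambda(0)|\varnothing)}\prod_{i\ge1}k_{\gamma^{(i)},\lambda(i)}\,k_{\delta^{(i)},\mu(i-1)}.$$
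*The sum is over all expansions $\alpha=\sum_{i\ge0}p^i\gamma^{(i)}$ and $\beta=\sum_{i\ge0}p^i\delta^{(i)}$ into compositions such that*

1. *$|\gamma^{(i)}|=|\lambda(i)|$ and $|\delta^{(i)}|=|\mu(i-1)|$ for $i\ge1$;*
2. *$\wp(\gamma^{(i)})\unlhd\lambda(i)$ and $\wp(\delta^{(i)})\unlhd\mu(i-1)$ for $i\ge1$, and $(\wp(\gamma^{(0)})|\wp(\delta^{(0)}))\unlhd(\lambda(0)|\varnothing)$.*

### Earlier proofs

The case $\beta=\mu=\varnothing$ is due to Klyachko [Kl]. I know of two routes to the general case.

* Giannelli and Lim use Broué's correspondence for $p$-permutation modules [Br]. They need the Brauer quotients of $M(\alpha|\beta)$ as modules for wreath products of Sylow normalisers [GLOW]. They also need the vertices and Brauer correspondents of all signed Young modules [Do, DL], and results on indecomposable modules for wreath products. An earlier signed form of Klyachko's formula appears in [GLOW, §5].
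* Donkin identifies the numbers $k$ with weight multiplicities of simple $GL(a|b)$-modules. One can then take characters in Kujawa's Steinberg tensor product theorem [Ku], later generalised by Shibata [Sh]. This needs the distribution superalgebra, its PBW basis, highest weight theory [BK] and representations of Frobenius kernels.

For the ordinary general linear group, Touzé [To, Appendix B] gave another proof of Steinberg's theorem, from a theorem on cup products of strict polynomial functors.

### What is new

The contribution is the proof. All the machinery above is replaced by one computation of a submatrix (Lemma 1). Division with remainder then identifies the layers of a chain of ideals (Lemma 2), and hence all the simple modules. The restricted labels are identified by elimination, so no theorem about restricted weights is required. Neither Klyachko's formula nor any form of Steinberg's theorem is assumed.

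The tools have precedents. The algebra below is the Schur superalgebra with its usual basis, and the submatrix map is an elementary instance of a Brauer homomorphism. Norms and defect groups for such endomorphism algebras go back to Scott [Sc] and Du [Du]. Closest in spirit is the work of Du, Gu and Wang [DGW]. They use norms, filtrations by ideals, Brauer homomorphisms and defect groups to classify the simple modules of $q$-Schur superalgebras in characteristic zero.

## 2. Words and matrices

Assume that $F$ is algebraically closed. This assumption is removed at the end of Section 4. All tensor products are ordinary, ungraded ones. We use three textbook facts about finite-dimensional algebras and modules.

**(F1)** The simple $\operatorname{End}(T)$-modules $L_Y$ correspond bijectively to the isomorphism classes of indecomposable summands $Y$ of $T$. For every idempotent $e$ we have $\dim eL_Y=[eT:Y]$. This is Fitting's description $\operatorname{End}(T)/\mathrm{rad}\cong\prod_Y\operatorname{Mat}_{[T:Y]}(F)$.

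**(F2)** The simple modules of a tensor product of two algebras are, without repetition, the tensor products of their simple modules.

**(F3)** Let $J$ be an ideal of an algebra $E$. Restriction is a bijection from the simple $E$-modules not killed by $J$ to the simple $J$-modules with non-zero action.

To see (F3), note that in a module $L$ of either kind, the vectors killed by $J$ form a proper submodule, hence zero. So $Jv=L$ for every $v\ne0$. The only possible extension of a $J$-action to $E$ is $a(jv)=(aj)v$. It is well defined, since $jv=0$ implies $J(aj)v=(Ja)(jv)=0$.

### The algebra $E_n$

Take an alphabet $I$ of $N$ even and $N$ odd letters. Let $T_n$ have as basis the words of length $n$. Let $\sigma\in\mathfrak S_n$ send a word $u$ to $\epsilon(\sigma,u)$ times the rearranged word $\sigma u$, where $\epsilon(\sigma,u)$ has one factor $-1$ for each pair of odd letters whose order is reversed.

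The words of content $(\alpha|\beta)$ span a copy of $M(\alpha|\beta)$. Let $1_{\alpha|\beta}$ be the projection onto it. Put $E_n=\operatorname{End}_{F\mathfrak S_n}(T_n)$. It consists of the matrices $f$ satisfying
$$f(\sigma u,\sigma v)=\epsilon(\sigma,u)\,\epsilon(\sigma,v)\,f(u,v).\tag{1}$$

In variables $x_1,\dots,x_N,y_1,\dots,y_N$, define the *character* of a module $L$ by
$$\operatorname{ch}L=\sum_{\alpha,\beta}\dim(1_{\alpha|\beta}L)\,x^\alpha y^\beta .$$
By (F1), the simple $E_n$-modules are labelled by the pairs $(\lambda|p\mu)$, and their characters are
$$\chi_{\lambda|p\mu}(x|y)=\sum_{\alpha,\beta}k_{(\alpha|\beta),(\lambda|p\mu)}\,x^\alpha y^\beta .$$
Put $\ell_\lambda(x)=\chi_{\lambda|\varnothing}(x|0)=\sum_\alpha k_{\alpha,\lambda}x^\alpha$.

### A basis

The *type* of a pair of words $(u,v)$ is the $I\times I$ matrix $A$ in which $A_{ab}$ counts the positions $i$ with $(u_i,v_i)=(a,b)$. The sum $|A|$ of its entries is $n$. Types classify the $\mathfrak S_n$-orbits on pairs of words.

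Call $(a,b)$ *mixed* if $a$ and $b$ have different parities. Call $A$ *admissible* if all its mixed entries are at most $1$.

The stabiliser of $(u,v)$ is generated by transpositions of positions carrying the same pair $(a,b)$. For such a transposition, the sign in (1) is $-1$ exactly when $(a,b)$ is mixed. So (1) forces $f$ to vanish on inadmissible orbits. Each admissible orbit, of type $A$, supports a solution $\xi_A$ with entries $\pm1$ on that orbit, unique up to sign. These $\xi_A$ form a basis of $E_n$.

### The ideal $R_n$

Let $R_n$ be the span of the $\xi_A$ with all entries of $A$ less than $p$. Consider the $E_n$-bimodule map
$$\operatorname{Tr}:\operatorname{End}_F(T_n)\to E_n,\qquad h\mapsto\sum_{\sigma\in\mathfrak S_n}\sigma h\sigma^{-1}.$$
It sends a matrix unit of type $A$ to $\pm\bigl(\prod_{a,b}A_{ab}!\bigr)\xi_A$ if $A$ is admissible, and to $0$ otherwise. Its image is therefore $R_n$, so $R_n$ is an ideal.

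### The subalgebra $E_m^{\rm ev}$

Let $E_m^{\rm ev}\subseteq E_m$ be the span of the $\xi_C$ with all mixed entries of $C$ zero. It is the subalgebra of maps that preserve the set of positions occupied by odd letters. In particular it contains every $1_{\alpha|\beta}$.

Restrict such maps to the words consisting of $s$ even letters followed by $t$ odd letters, for all $s+t=m$. The pairs of these words having a given type $C$ form one $\mathfrak S_s\times\mathfrak S_t$-orbit, on which the signs in (1) cancel. So restriction is an isomorphism
$$E_m^{\rm ev}\cong\bigoplus_{s+t=m}\mathcal S_s\otimes\mathcal S_t,\qquad \mathcal S_s=\operatorname{End}_{F\mathfrak S_s}\Bigl(\bigoplus_{|\alpha|=s}M(\alpha|\varnothing)\Bigr).$$
By (F1) and (F2), $E_m^{\rm ev}$ has one simple module for each pair of partitions with $|\nu|+|\mu|=m$. Its character is
$$\ell_\nu(x)\,\ell_\mu(y).\tag{2}$$

## 3. Division with remainder

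Let $n=r+pm$ with $r,m\ge0$. For a word $w$, let $w^{[p]}$ be obtained by replacing each letter with a block of $p$ copies of it. Embed $T_r\otimes T_m$ in $T_n$ by $u\otimes w\mapsto uw^{[p]}$. For $f\in E_n$, let $\Phi_m(f)$ be the submatrix of $f$ whose rows and columns are indexed by these words.

**Lemma 1.** *The map $\Phi_m$ is an algebra homomorphism $E_n\to E_r\otimes E_m^{\rm ev}$, and*
$$\Phi_m(\xi_A)=\sum_{A=B+pC,\ |C|=m}\pm\,\xi_B\otimes\xi_C,\tag{3}$$
*where $B$ and $C$ have non-negative integer entries.*

*Proof.* The chosen words are exactly those fixed by the permutation $g$ that cycles each of the last $m$ blocks of $p$ positions. If $u,v$ are such words, then $\epsilon(g,u)=\epsilon(g,v)=1$, because $g$ has odd order. By (1), the summand in
$$(fh)(u,v)=\sum_z f(u,z)\,h(z,v)$$
is therefore constant on the $g$-orbits of words $z$. Orbits of size $p$ contribute zero, so only the fixed words remain. Hence $\Phi_m$ is multiplicative, and it clearly preserves the identity.

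Let $\mathfrak S_m$ permute the blocks. The embedding of $T_r\otimes T_m$ is $\mathfrak S_r\times\mathfrak S_m$-equivariant, since exchanging two adjacent odd blocks gives the sign $(-1)^{p^2}=-1$. So (1) shows that $\Phi_m(f)\in E_r\otimes E_m$.

If $(u,v)$ has type $B$ and $(w,z)$ has type $C$, then $(uw^{[p]},vz^{[p]})$ has type $B+pC$. This gives (3). Finally, when $A=B+pC$ is admissible, $B$ is admissible and all mixed entries of $C$ are zero. ∎

Define the *level* of $A$ to be $\sum_{a,b}\lfloor A_{ab}/p\rfloor$. Let $J_m$ be the span of the $\xi_A$ of level at most $m$. Thus $J_{-1}=0$, $J_0=R_n$ and $J_{\lfloor n/p\rfloor}=E_n$.

**Lemma 2.** *Each $J_m$ is an ideal of $E_n$, and $\Phi_m$ induces an isomorphism*
$$J_m/J_{m-1}\cong R_r\otimes E_m^{\rm ev}.$$

*Proof.* The terms of (3) correspond to the matrices $C$ with $|C|=m$ and $0\le C\le\lfloor A/p\rfloor$ entrywise. There is such a $C$ exactly when $A$ has level at least $m$. Different matrices $A$ have no terms in common. Hence $\ker\Phi_m=J_{m-1}$, which proves the first claim.

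If $A$ has level exactly $m$, then (3) has a single term: $C$ is the quotient and $B$ is the remainder of $A$ on division by $p$. Each basis element $\xi_B\otimes\xi_C$ of $R_r\otimes E_m^{\rm ev}$ arises in this way from exactly one admissible $A$, namely $B+pC$. ∎

Define the *level* of a simple $E_n$-module to be the least $m$ such that $J_m$ does not kill it. Write $x^p=(x_1^p,\dots,x_N^p)$, and likewise $y^p$.

**Corollary 3.** *The simple $E_n$-modules of level $m$ are, without repetition, the pull-backs $\Phi_m^*(L\otimes L')$, where $L$ is a simple $E_r$-module of level $0$ and $L'$ is a simple $E_m^{\rm ev}$-module. Moreover,*
$$\operatorname{ch}\Phi_m^*(L\otimes L')=(\operatorname{ch}L)(x|y)\cdot(\operatorname{ch}L')(x^p|y^p).$$

*Proof.* Apply (F3) to the ideal $J_m/J_{m-1}$ of $E_n/J_{m-1}$, and to the ideal $R_r\otimes E_m^{\rm ev}$ of $E_r\otimes E_m^{\rm ev}$. Lemma 2 identifies these two ideals. So pull-back is a bijection from the simple $E_r\otimes E_m^{\rm ev}$-modules not killed by $R_r\otimes E_m^{\rm ev}$ to the simple $E_n$-modules of level $m$. By (F2), the former are the stated modules $L\otimes L'$.

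The submatrix $\Phi_m(1_{\alpha|\beta})$ is the sum of the $1_{\gamma|\delta}\otimes1_{\gamma'|\delta'}$ with $(\alpha|\beta)=(\gamma|\delta)+p(\gamma'|\delta')$. This gives the character. ∎

## 4. Proof of the theorem

Say that a polynomial has *top* $(\gamma|\delta)$ if $x^\gamma y^\delta$ has coefficient $1$ and every exponent that occurs is $\unlhd(\gamma|\delta)$. Tops add under multiplication, because partial sums add. Sorting $\alpha$ and $\beta$ can only raise $(\alpha|\beta)$ in the order $\unlhd$. So (L) says precisely that $\chi_{\lambda|p\mu}$ has top $(\lambda|p\mu)$.

We prove two statements together, by induction on $n\le N$.

**(a)** The simple $E_n$-modules of level $0$ are those labelled $(\kappa|\varnothing)$ with $\kappa$ restricted.

**(b)** If $\kappa$ is restricted and $|\kappa|+p|\nu|+p|\mu|=n$, then
$$\chi_{\kappa+p\nu\,|\,p\mu}(x|y)=\chi_{\kappa|\varnothing}(x|y)\;\ell_\nu(x^p)\;\ell_\mu(y^p).\tag{4}$$

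By Corollary 3, formula (2), and (a) in smaller degrees, the characters of the simple modules of positive level are exactly the right sides of (4) with $(\nu,\mu)\ne(\varnothing,\varnothing)$. Such a product has top $(\kappa+p\nu|p\mu)$, which must therefore be the label of the module. This proves (b), the case $\nu=\mu=\varnothing$ being trivial. The labels not yet used are exactly the $(\kappa|\varnothing)$ with $\kappa$ restricted. This proves (a).

Setting $\mu=\varnothing$ and $y=0$ in (4) gives $\ell_{\kappa+p\nu}(x)=\ell_\kappa(x)\ell_\nu(x^p)$. Apply this repeatedly to the last two factors of (4):
$$\chi_{\lambda|p\mu}(x|y)=\chi_{\lambda(0)|\varnothing}(x|y)\prod_{i\ge1}\ell_{\lambda(i)}(x^{p^i})\;\ell_{\mu(i-1)}(y^{p^i}).$$
Taking the coefficient of $x^\alpha y^\beta$ gives the formula of the theorem, summed over all expansions satisfying condition 1. By (L), the terms violating condition 2 are zero. This proves the theorem over an algebraically closed field.

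For arbitrary $F$, we use the usual Noether–Deuring argument. Suppose that $\bar F\otimes Z$ is a summand of $\bar F\otimes M$. The splitting is defined over an extension of some finite degree $d$. Restricting scalars makes $Z^{\oplus d}$ a summand of $M^{\oplus d}$, so $Z$ is a summand of $M$ by Krull–Schmidt.

Over $\bar F$, the complement of $Y(\lambda|p\mu)$ in $M(\lambda|p\mu)$ involves only higher labels. By downward induction on labels, the argument just given shows that every $Y(\lambda|p\mu)$ is defined over $F$. It then shows that the decomposition of every $M(\alpha|\beta)$ descends to $F$. Thus the labels and multiplicities over $F$ and $\bar F$ agree. ∎

## 5. Complements

The proof of the theorem is complete. This section reproves (L) and derives the other two main results of [GL].

### 5.1. The labelling

We deduce (L) from Corollary 3, whose proof does not use it. By the descent above, we may take $F$ algebraically closed.

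We use James's construction of the simple modules [Ja, 4.5–4.8 and 11.5]. Let $\kappa'$ be the conjugate of $\kappa$. The module $M^{\kappa'}$ has the $\kappa'$-tabloids as an orthonormal basis. Its Specht submodule $S$ is generated by any polytabloid $e_{\mathfrak t}$. The column antisymmetriser of the tableau $\mathfrak t$ acts on $M^{\kappa'}$ by $v\mapsto\langle v,e_{\mathfrak t}\rangle e_{\mathfrak t}$. As $\kappa$ runs over the restricted partitions of $n$, the modules $D^{\kappa'}=S/(S\cap S^\perp)$ run once over the simple $F\mathfrak S_n$-modules.

**Lemma 4.** *There is one simple $E_n$-module of level $0$ for each restricted partition $\kappa$ of $n$. Its character has top $(\kappa|\varnothing)$.*

*Proof.* Let $\omega$ be a word of $n$ distinct even letters, and write $\theta_{uv}$ for the matrix units. Then $e=\operatorname{Tr}\theta_{\omega\omega}$ projects onto a copy of $F\mathfrak S_n$, and
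$$\operatorname{Tr}\theta_{uv}=(\operatorname{Tr}\theta_{u\omega})\,e\,(\operatorname{Tr}\theta_{\omega v}).$$
So $R_n=E_neE_n$. By (F1), $L_Y$ has level $0$ exactly when $Y$ is the projective cover $P(D)$ of a simple module $D$.

We have $M(\alpha|\beta)\cong F\mathfrak S_n\pi$, where $\pi$ is the symmetriser of $\mathfrak S_\alpha$ times the antisymmetriser of $\mathfrak S_\beta$. We recall the known formula (compare [Ro])
$$[F\mathfrak S_n\pi:P(D)]=\dim\pi D.$$
To prove it, write $F\mathfrak S_n\pi=P\oplus Q$, where $P$ is projective and $Q$ has no non-zero projective summand. Being injective, $P$ is a summand of $F\mathfrak S_n$. The module $Q$ lies in the radical, since otherwise it would map onto an indecomposable projective. Hence $P/\operatorname{rad}P$ is the image of $F\mathfrak S_n\pi$ in $F\mathfrak S_n/\mathrm{rad}=\prod_D\operatorname{End}_F(D)$. That image is $\bigoplus_D D^{\oplus\dim\pi D}$.

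Now take $D=D^{\kappa'}\otimes\operatorname{sgn}$. If $\pi D\neq0$, the antisymmetriser of $\mathfrak S_\alpha$ is non-zero on some $\kappa'$-tabloid. Each row of that tabloid meets each block of $\alpha$ at most once. So for every $j$,
$$\alpha_1+\dots+\alpha_j\le\sum_i\min(j,\kappa'_i)=\kappa_1+\dots+\kappa_j ,$$
which means $(\alpha|\beta)\unlhd(\kappa|\varnothing)$.

If $(\alpha|\beta)=(\kappa|\varnothing)$, then $\pi$ acts on $D$ as $v\mapsto\langle v,e_{\mathfrak t}\rangle e_{\mathfrak t}$ acts on $D^{\kappa'}$, where the columns of $\mathfrak t$ are the blocks of $\kappa$. Since $e_{\mathfrak t}$ generates $S$ and $D^{\kappa'}\ne0$, we have $e_{\mathfrak t}\notin S^\perp$. So this map has rank one. ∎

Assume (L) in degrees below $n$. By Lemma 4, Corollary 3 and (2), the characters of the simple $E_n$-modules have tops $(\kappa+p\nu|p\mu)$, each occurring exactly once. By (F1), this is (L) in degree $n$.

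### 5.2. Diagonal blocks ([GL, Main Result B])

By (4), the part of $\chi_{\lambda|p\mu}$ of degree $p|\mu|$ in $y$ is $\ell_\lambda(x)\ell_\mu(y^p)=\ell_\lambda(x)\ell_{p\mu}(y)$. Hence
$$k_{(\alpha|\beta),(\lambda|p\mu)}=k_{\alpha,\lambda}\,k_{\beta,p\mu}\quad\text{if }|\beta|=p|\mu|,\qquad\text{and}\qquad k_{p\eta,p\mu}=k_{\eta,\mu}.$$
Order the labels by increasing $|\mu|$, then by decreasing $\mu$, then by decreasing $\lambda$, using total orders that refine dominance. The matrix $(k_{(\alpha|p\eta),(\lambda|p\mu)})$ is then lower unitriangular. Its diagonal blocks are $K_s\otimes K_{n-ps}$, where $K_s$ is the $p$-Kostka matrix of degree $s$.

### 5.3. Isomorphisms ([GL, Main Result C])

*For pairs of partitions of total size $n$, we have $M(\alpha|\beta)\cong M(\gamma|\delta)$ if and only if $\alpha,\gamma$ have the same parts greater than $1$, and so do $\beta,\delta$.*

Sufficiency is clear. Conversely, the basis in Section 2 shows that the dimensions of the Hom spaces between these modules are the same over $F$ as over $\mathbb Q$. An isomorphism therefore forces their ordinary characters $\psi,\psi'$ to satisfy $\langle\psi-\psi',\psi-\psi'\rangle=0$. Taking Frobenius characteristics gives $h_\alpha e_\beta=h_\gamma e_\delta$ [Ma, I.7].

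The ring of symmetric functions is a polynomial ring in the $h_j$, and also in the $e_j$ [Ma, I.2]. These elements are therefore prime, and they are pairwise non-associate except that $h_1=e_1$. Unique factorisation finishes the proof.
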